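\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title[Standing waves with prescribed norm: a short proof]
{A short proof of the existence of standing waves with prescribed norm
for Schr\"odinger-Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{35J20, 35Q55}
\keywords{Schr\"odinger-Poisson equations, normalized solutions, mountain
pass level, direct method}

\begin{abstract}
We give a short proof of a theorem of Bellazzini, Jeanjean and Luo: for
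$p\in(\frac{10}{3},6)$ and every small $c>0$, the equation
$$i\psi_t+\Delta\psi-(|x|^{-1}*|\psi|^2)\psi+|\psi|^{p-2}\psi=0$$
in $\R^3$ has a standing wave of mass $c$ at the mountain pass level of the
energy. The geometry, the compactness and the Euler-Lagrange equation are all
deduced from one scaling inequality. The proof uses no Palais-Smale sequence,
deformation, Pohozaev identity or profile decomposition, and it never compares
the levels of two different masses.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with standing waves of the Schr\"odinger-Poisson-Slater
equation
\begin{equation}\label{evol}
i\partial_t\psi+\Delta\psi-(|x|^{-1}*|\psi|^2)\psi+|\psi|^{p-2}\psi=0
\quad\mbox{in }\R\times\R^3,
\end{equation}
a mean field model in which Coulomb repulsion competes with a local
attraction. The function $\psi=e^{-i\lambda t}u(x)$ solves \eqref{evol} when
\begin{equation}\label{eq}
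-\Delta u-\lambda u+(|x|^{-1}*|u|^2)u-|u|^{p-2}u=0\quad\mbox{in }\R^3 .
\end{equation}
If the mass is prescribed and $\lambda\in\R$ is left free, the solutions of
\eqref{eq} are the critical points of
$$F(u):=\frac12\int_{\R^3}|\nabla u|^2dx
+\frac14\int_{\R^3}\int_{\R^3}\frac{|u(x)|^2|u(y)|^2}{|x-y|}\,dxdy
-\frac1p\int_{\R^3}|u|^pdx$$
on the sphere
$$S(c):=\{u\in H^1(\R^3):\ \|u\|_2^2=c\}.$$
For $p<\frac{10}{3}$ one can look for global minimizers, as in \cite{BS,SS}.
We assume throughout that $p\in(\frac{10}{3},6)$. Then
$\inf_{S(c)}F=-\infty$, and the relevant level, as for the local equation
treated in \cite{J}, is a minimax one.

\begin{definition}[\cite{BJL}]\label{defMP}
For $c>0$ and $K_c>0$ put $A_{K_c}:=\{u\in S(c):\|\nabla u\|_2^2\le K_c\}$,
$$\Gamma_c:=\{g\in C([0,1],S(c)):\ g(0)\in A_{K_c},\ F(g(1))<0\},$$
$$\gamma(c):=\inf_{g\in\Gamma_c}\max_{t\in[0,1]}F(g(t)).$$
The functional $F$ has a \emph{mountain pass geometry} on $S(c)$ if $K_c$ can
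be chosen so that $\Gamma_c\neq\emptyset$ and
$\gamma(c)>\max\{F(g(0)),F(g(1))\}$ for all $g\in\Gamma_c$.
\end{definition}

All such choices of $K_c$ give the same level, see Remark \ref{indep}. Our
purpose is to give a simple proof of the main result of Bellazzini, Jeanjean
and Luo \cite[Theorem 1.1]{BJL}.

\begin{thm}\label{main}
Let $p\in(\frac{10}{3},6)$. For every $c>0$ the functional $F$ has a mountain
pass geometry on $S(c)$. Furthermore there is $c_0>0$ such that, for every
$c\in(0,c_0)$, equation \eqref{eq} has a solution
$(u_c,\lambda_c)\in H^1(\R^3)\times\R$ with
$$\|u_c\|_2^2=c,\qquad \lambda_c<0,\qquad F(u_c)=\gamma(c).$$
\end{thm}

The solution we find is nonnegative, and an explicit $c_0$ is given in
\eqref{c0}.

The main difficulty is compactness. Symmetrization increases the Coulomb term,
so it does not reduce the problem to radial functions, and a weak limit may
lose mass. In \cite{BJL} this is overcome by constructing a special
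Palais-Smale sequence and proving that $c\mapsto\gamma(c)$ is non-increasing.
The result was later extended to general nonlinearities in \cite{CTY} and
revisited by the fibering method in \cite{SiSi}. For local equations,
Bieganowski and Mederski \cite{BM} replaced the minimax scheme by a
minimization in the $L^2$-ball. Their method is the closest to ours.

Let us describe the argument. Let $Q(u)$ be the derivative of $F$ at $u$ along
the mass preserving dilations. Subtracting a suitable multiple of $Q$ from $F$
removes the $L^p$ term and leaves a positive functional $G$, see \eqref{defQ}
and \eqref{defG}. We consider
\begin{equation}\label{defm}
\begin{gathered}
m(c):=\inf_{u\in N(c)}G(u),\\
N(c):=\{u\in H^1(\R^3):\ 0<\|u\|_2^2\le c,\ Q(u)\le0\}.
\end{gathered}
\end{equation}
Almost by definition,
\begin{equation}\label{key}
\|u\|_2^2\le c\ \mbox{ and }\ G(u)\le m(c)\quad\Longrightarrow\quad Q(u)\ge0 .
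\end{equation}
We use \eqref{key} three times. First, it shows that $F\ge m(c)$ on the
surface $\{G=m(c)\}$ within the ball, and that every path of $\Gamma_c$ meets
this surface. Second, applied to $(u_n-u)^+$, where $u$ is the weak limit of a
minimizing sequence $\{u_n\}$, it shows that $u$ is a minimizer. Third, it
yields the equation for $u$, because any nonzero function can be dilated onto
$\{G=m(c)\}$ by solving a quadratic equation. The smallness of $c$ enters only
at the end, to give $\lambda<0$, and this forces $\|u\|_2^2=c$.

\begin{remark}\label{credit}
Several ingredients are borrowed. The functionals $Q$ and $G$, the paths of
dilations and the estimate giving the sign of $\lambda$ all appear in
\cite{BJL}. The use of the ball instead of the sphere is due to \cite{BM}.
Minimizing a positive functional under an inequality such as $Q\le0$ is a
familiar device at fixed frequency, see e.g. \cite{IMN}, and testing an
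infimum with the remainder of a minimizing sequence goes back to Brezis and
Lieb \cite{BL1,BL2}. Estimate \eqref{cubes} is a form of Lions' lemma
\cite{L}. Composing the energy with a projection along fibers is also
classical, see \cite{JL,SW}. What we add is the use of the surface
$\{G=m(c)\}$ in place of the manifold $\{Q=0\}$, and of the truncated
remainder $(u_n-u)^+$, which the relaxed constraint permits and which reduces
the Coulomb term to Fatou's lemma. No result of the papers just quoted is
assumed below.
\end{remark}

Section \ref{S2} contains \eqref{key} and the mountain pass geometry. In
Section \ref{S3} we show that $m(c)$ is attained, and in Section \ref{S4} we
complete the proof of Theorem \ref{main}. Section \ref{S5} compares the
argument with the earlier ones.

\subsection{Notations}
We regard $H^1(\R^3)=H^1(\R^3,\C)$ as a real Hilbert space with norm
$\|\cdot\|$, and $\|\cdot\|_s$ is the norm of $L^s(\R^3)$. We write
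$$A(u):=\|\nabla u\|_2^2,\qquad
B(u):=\int_{\R^3}\int_{\R^3}\frac{|u(x)|^2|u(y)|^2}{|x-y|}\,dxdy,$$
$$C(u):=\|u\|_p^p,\qquad D(u):=\|u\|_2^2$$
(in \cite{BJL}, $C$ has the opposite sign). These four functionals are of
class $C^1$ on $H^1(\R^3)$, and
\begin{equation}\label{ineq}
C(u)\le\kappa\,A(u)^{\frac\sigma2}D(u)^{\frac{6-p}{4}},\qquad
B(u)\le2A(u)^{\frac12}D(u)^{\frac32},
\end{equation}
where $\sigma:=\frac32(p-2)$ and $\kappa=\kappa(p)>0$. The first bound is the
Gagliardo-Nirenberg inequality. The second follows from the Cauchy-Schwarz and
Hardy inequalities, which give
$\int|u(y)|^2|x-y|^{-1}dy\le2\|u\|_2\|\nabla u\|_2$ for every $x$. The
assumption $\frac{10}{3}<p<6$ means exactly that
$$2<\sigma<p.$$
We have $F=\frac12A+\frac14B-\frac1pC$, and we set
\begin{align}
Q&:=A+\frac14B-\frac\sigma pC,\label{defQ}\\
G&:=F-\frac1\sigma Q=\alpha A+\beta B,\qquad
\alpha:=\frac{\sigma-2}{2\sigma},\quad\beta:=\frac{\sigma-1}{4\sigma}.
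\label{defG}
\end{align}
Note that $0<\alpha<\frac12$ and $0<\beta<\frac14$. Finally, for $t>0$ let
$u^t(x):=t^{3/2}u(tx)$. The curve $t\mapsto u^t$ is continuous in $H^1(\R^3)$,
it preserves $D$, and
\begin{equation}\label{scal}
A(u^t)=t^2A(u),\qquad B(u^t)=tB(u),\qquad C(u^t)=t^\sigma C(u).
\end{equation}

\section{The mountain pass geometry}\label{S2}

The goal of this section is the first assertion of Theorem \ref{main}, in the
following form.

\begin{thm}\label{geom}
For every $c>0$, $F$ has a mountain pass geometry on $S(c)$, and
\begin{equation}\label{levels}
m(c)\le\gamma(c)\le\sup_{t>0}F(u^t)\quad\mbox{for all }u\in S(c).
\end{equation}
\end{thm}

We begin with a lemma, whose second part is \eqref{key}.

\begin{lem}\label{basic}
Let $c>0$ and $k(c):=\big(\kappa\,c^{\frac{6-p}{4}}\big)^{-\frac{2}{\sigma-2}}$.
\begin{enumerate}
\item Every $u\in N(c)$ satisfies $k(c)\le A(u)\le\frac\sigma pC(u)$, and
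$0<m(c)<\infty$.
\item If $D(u)\le c$ and $G(u)\le m(c)$, then $Q(u)\ge0$, that is,
$F(u)\ge G(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $u\in N(c)$, the condition $Q(u)\le0$ and \eqref{ineq} give
$$0<A(u)\le\frac\sigma pC(u)\le\kappa\,c^{\frac{6-p}{4}}A(u)^{\frac\sigma2}.$$
Hence $A(u)\ge k(c)$ and $m(c)\ge\alpha k(c)>0$. Since $\sigma>2$, any
$u\in S(c)$ has $Q(u^t)<0$ for large $t$. So $N(c)\ne\emptyset$ and
$m(c)<\infty$.

(2) We may assume $u\neq0$. For $0<t<1$ we have $G(u^t)<G(u)\le m(c)$. Thus
$u^t\notin N(c)$, which means that $Q(u^t)>0$. Now let $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Both $F$ and $G$ are bounded above by $\frac12A+\frac14B$. By \eqref{ineq} we
can therefore fix $K_c>0$ so small that
\begin{equation}\label{small}
F<m(c)\quad\mbox{and}\quad G<m(c)\quad\mbox{on }A_{K_c}.
\end{equation}
If $u\in S(c)$, then $u^t\in A_{K_c}$ for small $t$ and $F(u^t)<0$ for large
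$t$. So an arc of the curve $t\mapsto u^t$, reparametrized on $[0,1]$, belongs
to $\Gamma_c$. This gives $\Gamma_c\neq\emptyset$ and the upper bound in
\eqref{levels}.

Let $g\in\Gamma_c$. Then $G(g(0))<m(c)$ by \eqref{small}, while $G(g(1))>m(c)$
by Lemma \ref{basic} (2), because $F(g(1))<0$. Hence $G(g(s))=m(c)$ for some
$s$, and Lemma \ref{basic} (2) gives $F(g(s))\ge m(c)$. Consequently
$\gamma(c)\ge m(c)>\max\{F(g(0)),F(g(1))\}$ for all $g\in\Gamma_c$.
\end{proof}

\begin{remark}\label{indep}
Suppose that $K$ is any constant for which the geometry of Definition
\ref{defMP} holds, and denote its level by $\gamma_K$. Let $0<K'<K$. Clearly
$\gamma_K\le\gamma_{K'}$. Each point of $A_K$ is the origin of an admissible
path of dilations, so $F<\gamma_K$ on $A_K$. A path $g$ admissible for $K$,
preceded by the arc $\{g(0)^t:\varepsilon\le t\le1\}\subset A_K$ with
$\varepsilon$ small, thus becomes admissible for $K'$ and keeps the same
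maximum of $F$. Hence $\gamma_{K'}=\gamma_K$, and nothing is lost by taking
$K_c$ small.
\end{remark}

\section{Existence of a minimizer}\label{S3}

\begin{prop}\label{attained}
For every $c>0$ there is a nonnegative $u\in N(c)$ with $G(u)=m(c)$ and
$Q(u)=0$.
\end{prop}

\begin{proof}
Take $\{u_n\}\subset N(c)$ with $G(u_n)\to m(c)$. Replacing $u_n$ by $|u_n|$
does not increase $A$ and does not change $B$, $C$, $D$, so we may assume
$u_n\ge0$. The sequence is bounded in $H^1(\R^3)$, since $\alpha A\le G$ and
$D(u_n)\le c$.\medskip

\emph{Step 1: A nonzero weak limit.} Let $\Omega_j:=j+(0,1)^3$, $j\in\Z^3$. By
Lemma \ref{basic} (1) and the Sobolev inequality
$\|w\|_{L^p(\Omega_j)}^2\le M\|w\|_{H^1(\Omega_j)}^2$,
\begin{equation}\label{cubes}
k(c)\le C(u_n)=\sum_j\|u_n\|_{L^p(\Omega_j)}^p
\le M\|u_n\|^2\,\sup_j\|u_n\|_{L^p(\Omega_j)}^{p-2}.
\end{equation}
After translating each $u_n$, we may thus assume that
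$\|u_n\|_{L^p(\Omega_0)}$ is bounded away from zero. As $p<6$, the
Rellich-Kondrachov theorem gives a subsequence which converges to some $u$
weakly in $H^1(\R^3)$, strongly in $L^p_{loc}(\R^3)$ and almost everywhere.
Then $u\ge0$ and $0<D(u)\le c$.\medskip

\emph{Step 2: The truncated remainder.} Put
$v_n:=(u_n-u)^+\in H^1(\R^3)$. Then
$$0\le v_n\le u_n,\qquad u_n-v_n\le u,\qquad v_n\to0\ \mbox{ a.e.}$$
We claim that
\begin{align}
\liminf_{n\to\infty}\,[A(u_n)-A(v_n)]&\ge A(u),\label{sA}\\
\liminf_{n\to\infty}\,[B(u_n)-B(v_n)]&\ge B(u),\label{sB}\\
\limsup_{n\to\infty}\,[C(u_n)-C(v_n)]&\le C(u).\label{sC}
\end{align}
Weak convergence gives $A(v_n)\le A(u_n-u)=A(u_n)-A(u)+o(1)$, which is
\eqref{sA}. Inequality \eqref{sB} is Fatou's lemma for the nonnegative
functions
$$\frac{u_n(x)^2u_n(y)^2-v_n(x)^2v_n(y)^2}{|x-y|}.$$
For \eqref{sC}, observe that $p\,u_n^{p-1}u-(u_n^p-v_n^p)$ is nonnegative by
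the mean value theorem, and tends a.e. to $(p-1)u^p$. Also
$\int u_n^{p-1}u\,dx\to C(u)$, because $u_n^{p-1}$ is bounded in
$L^{p/(p-1)}(\R^3)$ and converges a.e., hence weakly, to $u^{p-1}$. So Fatou's
lemma gives
$$(p-1)C(u)\le p\,C(u)-\limsup_{n\to\infty}\,[C(u_n)-C(v_n)],$$
which is \eqref{sC}.\medskip

\emph{Step 3: Conclusion.} By \eqref{sA} and \eqref{sB},
\begin{equation}\label{rem}
0\le\limsup_{n\to\infty}G(v_n)\le m(c)-G(u)<m(c).
\end{equation}
Since $D(v_n)\le D(u_n)\le c$, Lemma \ref{basic} (2) shows that $Q(v_n)\ge0$
for large $n$. As $Q(u_n)\le0$, we obtain from \eqref{sA}--\eqref{sC} that
$$Q(u)\le\liminf_{n\to\infty}\,[Q(u_n)-Q(v_n)]\le0 .$$
Thus $u\in N(c)$. But $G(u)\le m(c)$ by \eqref{rem}. Hence $G(u)=m(c)$, and
$Q(u)=0$ by Lemma \ref{basic} (2).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

We first derive the equation, still for an arbitrary mass.

\begin{lem}\label{EL}
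Let $c>0$ and let $u\in N(c)$ satisfy $G(u)=m(c)$ and $Q(u)=0$. Then $u$ is a
weak solution of \eqref{eq} for some $\lambda\in\R$. If $D(u)<c$, then
$\lambda=0$.
\end{lem}

\begin{proof}
For $w\neq0$ the equation $G(w^t)=m(c)$ reads
$\alpha A(w)t^2+\beta B(w)t=m(c)$. Its positive root is
$$\tau(w)=\frac{2m(c)}{\beta B(w)+\sqrt{\beta^2B(w)^2+4\alpha\,m(c)A(w)}}.$$
Define
$$\Phi(w):=F(w^{\tau(w)})
=\frac{\tau(w)^2}{2}A(w)+\frac{\tau(w)}{4}B(w)-\frac{\tau(w)^\sigma}{p}C(w).$$
These formulas show that $\tau$ and $\Phi$ are of class $C^1$ on
$H^1(\R^3)\setminus\{0\}$. Since $\tau(u)=1$ and $Q(u)=0$,
$$\Phi(u)=F(u)=m(c),\qquad \Phi'(u)=F'(u)+Q(u)\,\tau'(u)=F'(u).$$
On the other hand, Lemma \ref{basic} (2) applied to $w^{\tau(w)}$ gives
$\Phi(w)\ge m(c)$ whenever $0<D(w)\le c$. So $u$ minimizes $\Phi$ on
$\{0<D\le c\}$. If $D(u)<c$, the minimum is interior and $F'(u)=0$. If
$D(u)=c$, the Lagrange multiplier rule on $S(c)$ gives
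$F'(u)=\frac\lambda2D'(u)$ for some $\lambda\in\R$, which is \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The geometry was obtained in Theorem \ref{geom}. Let $u$ be given by
Proposition \ref{attained} and $\lambda$ by Lemma \ref{EL}. We test \eqref{eq}
with $u$, and use Lemma \ref{basic} (1) and \eqref{ineq}:
\begin{align*}
\lambda D(u)=A(u)+B(u)-C(u)&\le B(u)-\frac{p-\sigma}{\sigma}A(u)\\
&\le A(u)^{\frac12}\Big(2c^{\frac32}-\frac{p-\sigma}{\sigma}k(c)^{\frac12}\Big).
\end{align*}
Since $k(c)\to\infty$ as $c\to0$, the last bracket is negative for small $c$.
Explicitly, it is negative for
\begin{equation}\label{c0}
0<c<c_0:=\bigg[\frac1\kappa\Big(\frac{6-p}{6(p-2)}\Big)^{\frac{3p-10}{2}}
\bigg]^{\frac{1}{2(p-3)}}.
\end{equation}
For such $c$ we have $\lambda<0$, and so $u\in S(c)$ by Lemma \ref{EL}.

It remains to identify the level. By \eqref{scal} and $Q(u)=0$,
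$$\frac{d}{dt}F(u^t)=(t-t^{\sigma-1})A(u)+\frac14(1-t^{\sigma-1})B(u),$$
which has the sign of $1-t$ because $\sigma>2$. Hence \eqref{levels} gives
$$m(c)\le\gamma(c)\le\sup_{t>0}F(u^t)=F(u)=G(u)=m(c).$$
Thus $F(u)=\gamma(c)$, and $(u_c,\lambda_c):=(u,\lambda)$ is the required
solution.
\end{proof}

\begin{remark}
Let $V(c):=\{u\in S(c):Q(u)=0\}$ and $c<c_0$. Since $u_c\in V(c)\subset N(c)$
and $F=G$ on $V(c)$, we also recover the ground state characterization
$\gamma(c)=\min_{V(c)}F$ of \cite{BJL}. Moreover the arguments of this section
apply to every minimizer of $F$ on $V(c)$, so each of them solves \eqref{eq}
with $\lambda<0$.
\end{remark}

\section{Comparison with the earlier proofs}\label{S5}

The proof above uses only textbook facts: the Sobolev, Gagliardo-Nirenberg and
Hardy inequalities, weak and local compactness in $H^1$, Fatou's lemma, and the
Lagrange rule for one constraint. We indicate what has been removed at each
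stage.\medskip

\emph{Obtaining a critical point.} In \cite{BJL} a pseudo-gradient flow on
$S(c)$ produces a Palais-Smale sequence close to $V(c)$, and the Pohozaev
identity is applied to its weak limit. The minimization approaches
\cite{BM,SiSi} work on $\{Q=0\}$. They must check that this set is a manifold,
and then that the multiplier of the additional constraint vanishes. The
reduction of \cite{JL} uses an implicitly defined projection onto the same
set. Here these steps are replaced by Lemma \ref{EL}, in which the projection
is the root of a quadratic polynomial.\medskip

\emph{Passing to the limit.} The argument of \cite{BJL} relies on Brezis-Lieb
splittings for both the local and the Coulomb term. That of \cite{BM}, which
covers general local nonlinearities but has no Coulomb term, relies on a
profile decomposition with possibly infinitely many profiles. Here one weak
limit and the one-sided bounds \eqref{sA}--\eqref{sC} suffice, and there are
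no cases to distinguish.\medskip

\emph{Recovering the mass.} In \cite{BJL} this requires the monotonicity of
$c\mapsto\gamma(c)$, proved by cutting off an almost optimal function and
adding mass far away. Here, as in \cite{BM}, loss of mass is harmless during
the minimization. It is excluded afterwards by the inequality $\lambda<0$,
which Theorem \ref{main} asserts in any case.

\end{document}
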